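\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}
\usepackage{enumitem}

\newcommand{\QZ}{\mathrm{QZ}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\covol}{\operatorname{covol}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{rmq}[defin]{Remark}

\title{An elementary proof of the covolume bounds\\ for lattices in products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite product of non-discrete, compactly generated, quasi just-non-compact, totally disconnected locally compact groups. Caprace and Le Boudec proved that a lattice $\Gamma \leq G$ with dense projections has only finitely many discrete overgroups, provided that $\Gamma$ is cocompact or $G$ has property~(T). We give a short proof of this theorem. It rests on a commutator computation with an element of minimal support, and uses neither the structure theory of finite groups nor that of locally normal subgroups. The same argument yields the two companion theorems of Caprace and Le Boudec: for a fixed compact set $K$, the lattices with dense projections such that $G=\Gamma K$ are uniformly discrete, and they are finite in number up to automorphisms when $G$ is compactly presented.
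\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Finiteness theorems for lattices}

H.~C.~Wang \cite{Wang} proved that a lattice in a connected semisimple Lie group with no compact factor has only finitely many discrete overgroups. Kazhdan--Margulis \cite{KM} then showed that the lattices of such a group cannot have arbitrarily small covolume. Both statements break down for totally disconnected locally compact (\textbf{tdlc}) groups. Bass--Kulkarni \cite{BK} found infinite ascending chains of cocompact tree lattices, and Caprace--Vast \cite{CV} have recently built ascending chains of irreducible lattices in products of trees.

Finiteness is restored in products if the closures of the projections are prescribed and are close to being simple. This was shown by Burger--Mozes \cite{BMWang} for products of two trees under a condition on the local actions, and by Caprace--Le Boudec \cite{CL} in the following general setting.

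A non-compact locally compact group is \textbf{quasi just-non-compact} if all its non-discrete closed normal subgroups are cocompact. In the three theorems below,
\[ G = G_1 \times \dots \times G_n \]
is a product of tdlc groups, each of which is non-discrete, compactly generated and quasi just-non-compact. We write $p_i \colon G \to G_i$ for the projections, and say that $\Gamma \leq G$ has \textbf{dense projections} if $\overline{p_i(\Gamma)} = G_i$ for every $i$. The purpose of this note is to give an elementary proof of the main theorem of \cite{CL}.

\begin{thmintro}[Caprace--Le Boudec]\label{thm:A}
Let $\Gamma \leq G$ be a lattice with dense projections. If $\Gamma$ is cocompact, or if $G$ has Kazhdan's property (T), then only finitely many discrete subgroups of $G$ contain $\Gamma$.
\end{thmintro}

The method also gives the two results that accompany Theorem~\ref{thm:A} in \cite{CL}. For a compact set $K \subset G$, let $\mathcal L_K$ be the set of discrete subgroups $\Gamma \leq G$ with dense projections such that $G = \Gamma K$.

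\begin{thmintro}[Caprace--Le Boudec]\label{thm:B}
For each compact $K \subset G$, some identity neighbourhood $V_K$ of $G$ meets every member of $\mathcal L_K$ trivially.
\end{thmintro}

\begin{thmintro}[Caprace--Le Boudec]\label{thm:C}
If the factors $G_i$ are compactly presented, then each set $\mathcal L_K$ meets only finitely many $\Aut(G)$-orbits.
\end{thmintro}

\subsection{Elements of minimal support}

The difficulty in these theorems is to rule out a sequence of lattices $\Gamma_k$ containing non-trivial elements that tend to $1$. In \cite{CL} this is done by reducing to irreducible lattices and showing that a finite index open subgroup of a factor would be a Chabauty limit of discrete groups. An analysis of generalized Fitting subgroups, combined with the structure theory of \cite{CM,CRW,CRWes}, then produces an open pro-$p$ subgroup that is not topologically finitely generated, which is incompatible with the density of the projections. Non-uniform lattices require a separate argument, based on Fell's continuity theorem \cite{Fell} and on the work of Bader--Duchesne--L\'ecureux on amenable invariant random subgroups \cite{BDL}.

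We replace all of this by the following observation. Let $\Gamma_k$ act on a Cayley--Abels graph of $G_2 \times \dots \times G_n$, of degree $d$. Among the elements whose first coordinate is non-trivial and lies in a fixed compact open subgroup $U_1 \leq G_1$, consider those that are as close as possible to acting trivially near the base vertex. Suitable commutators with such an element are even closer, so their first coordinate is trivial. As a result, the first coordinate of our element has at most $d!$ conjugates in a certain finite group. This bound does not depend on $k$, and it forces any limit of these first coordinates into the quasi-center of a subnormal subgroup of $G_1$. A short argument shows that this quasi-center meets $U_1$ trivially. The first coordinates must therefore tend to $1$, and this is impossible because their definition is invariant under conjugation by a lattice of $G_1$.

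No reduction to irreducible lattices is needed, and the two cases of Theorem~\ref{thm:A} are treated together. Besides basic properties of lattices, the proofs of Theorems~\ref{thm:A} and~\ref{thm:B} use three standard facts: the existence of Cayley--Abels graphs, the compactness of the Chabauty space, and the finite generation of cocompact lattices and of lattices in Kazhdan groups.

We make a few comments on the origin of the ideas.
\begin{enumerate}[label=\arabic*)]
\item Taking commutators with a smallest non-trivial element is a classical device, familiar from the theorems of Jordan, Bieberbach and Zassenhaus (see \cite[Chapter~VIII]{Raghu}) and from the study of permutation groups.
\item The filtration of a vertex stabilizer by the pointwise stabilizers of balls in one factor is used by Burger--Mozes \cite{BMWang}, who compare its simple sections with the local actions. The counting argument that ends the proof of Theorem~\ref{thm:A} is also taken from \cite{BMWang}; see also \cite[Theorem~9.3]{GL}.
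\item We follow \cite{CL} in passing to a Chabauty limit and intersecting it with a factor. Our deduction of Theorem~\ref{thm:C} from Theorem~\ref{thm:B} is a direct form of the local rigidity argument of Gelander--Levit \cite[Proposition~2.5 and \S 4]{GL}, which \cite{CL} invokes at the same point.
\end{enumerate}

The results of \cite{CL} on irreducibility, on pro-$p$ subgroups and on Chabauty neighbourhoods in Kazhdan groups are of interest in their own right. We neither use nor reprove them.

\subsection*{Organization}

Section~\ref{sec:one} collects what we need about a single factor. The commutator argument is in Section~\ref{sec:small}. The three theorems are deduced in Section~\ref{sec:proofs}.

\section{On compactly generated tdlc groups}\label{sec:one}

In this section $G$ denotes any compactly generated tdlc group.

\subsection{Cayley--Abels graphs}

Let $U \leq G$ be a compact open subgroup. The set $X = G/U$ carries a $G$-invariant structure of connected locally finite graph, called a \textbf{Cayley--Abels graph} \cite[\S 2.E]{CH}. Orbits are always orbits of vertices. A subgroup of $G$ has the same orbits as its closure, and a closed subgroup is cocompact if and only if it has finitely many orbits.

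We write $o$ for the vertex $U$, and $U^{[r]}$ for the pointwise stabilizer of the ball $B(o,r)$. This is an open normal subgroup of $U$. If $G$ acts faithfully on $X$, then the groups $U^{[r]}$ form a basis of identity neighbourhoods, and $G$ is second countable.

\begin{defin}
Let $L \leq G$. A subset $E \subseteq U$ is \textbf{$L$-stable in $U$} if $lEl^{-1} \cap U \subseteq E$ for all $l \in L$.
\end{defin}

The next lemma gathers standard consequences of connectedness.

\begin{lem}\label{lem:graph}
Assume that $G$ acts faithfully on $X$, and let $L \leq G$ have at most $r$ orbits.
\begin{enumerate}[label=(\roman*)]
\item Every $L$-orbit meets every ball of radius $r$.
\item Some finitely generated subgroup of $L$ has finitely many orbits.
\item If $E \subseteq U^{[2r+1]}$ is $L$-stable in $U$, then $E \subseteq \{1\}$. In particular the centralizer $C_G(L)$ is discrete.
\end{enumerate}
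\end{lem}

\begin{proof}
(i) The quotient graph is connected and has at most $r$ vertices, and its paths lift to $X$.

(ii) For each $x \in B(o,r+1)$, use (i) to choose $l_x \in L$ with $x \in l_x B(o,r)$. Let $L_0$ be generated by the $l_x$. The set $L_0 B(o,r)$ contains the neighbours of each of its vertices, so it equals $X$.

(iii) Let $a \in E$ and $l \in L$. If $a$ fixes $lo$, then $l^{-1}al$ lies in $U$, hence in $E$, and so $a$ fixes $B(lo,2r+1)$ pointwise. By (i), every point of $Lo$ can be reached from $o$ by jumps of length at most $2r+1$ within $Lo$. Thus $a$ fixes all the balls $B(lo,2r+1)$ pointwise. They cover $X$, so $a=1$. For the last assertion, take $E = C_G(L) \cap U^{[2r+1]}$.
\end{proof}

\subsection{Quasi-centers in quasi just-non-compact groups}

For the rest of this section we assume that $G$ is quasi just-non-compact. Its compact normal subgroups are then finite, so $G$ acts faithfully on $X = G/U$ whenever $U$ is small enough. We fix such a $U$.

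The \textbf{quasi-center} $\QZ(N)$ of a topological group $N$ is the subgroup of elements whose centralizer is open in $N$. It contains every discrete normal subgroup of $N$. The first assertion below is part of \cite[Proposition~2.9]{CL}, and has precursors in \cite[Proposition~1.2.1]{BM} and \cite[Theorem~4.8]{BEW}. The second is in the spirit of \cite[Theorem~E]{CM}. We prove both directly.

\begin{prop}\label{prop:QZ}
The group $\QZ(G)$ is discrete. Moreover $\QZ(N) \leq \QZ(G)$ for all closed subgroups $N \trianglelefteq M \trianglelefteq G$.
\end{prop}

\begin{proof}
Fix $M$, and let $Z$ be the subgroup generated by the quasi-centers of all closed normal subgroups of $M$. It is normal in $G$. It suffices to show that $Z$ is discrete: then $Z \leq \QZ(G)$, and the case $M=G$ gives the first assertion.

Suppose that $Z$ is not discrete. Then $M$ is not discrete and $\overline Z$ is cocompact. By Lemma~\ref{lem:graph}(ii), there are closed normal subgroups $N_1, \dots, N_m$ of $M$ and elements $z_j \in \QZ(N_j)$ such that $L = \langle z_1, \dots, z_m\rangle$ has finitely many orbits on $X$.

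We construct non-discrete closed normal subgroups $M = M_0 \geq M_1 \geq \dots \geq M_m$ of $M$ such that $z_j$ centralizes an identity neighbourhood of $M_j$. If $M_{j-1} \cap N_j$ is non-discrete, take $M_j = M_{j-1} \cap N_j$. Otherwise take $M_j = M_{j-1}$. In that case the continuous map $x \mapsto [z_j,x]$ sends $M_j$ into the discrete group $M_{j-1} \cap N_j$, so it is trivial near $1$.

Now $L$ centralizes an identity neighbourhood of the non-discrete group $M_m$. This contradicts Lemma~\ref{lem:graph}(iii).
\end{proof}

\subsection{Lattices with dense commensurator}

The following variant of Lemma~\ref{lem:graph}(iii) is all that is needed to accommodate non-uniform lattices.

\begin{lem}\label{lem:lattice}
Let $\Lambda$ be a finitely generated lattice in the quasi just-non-compact group $G$, whose commensurator is dense. Then there is an identity neighbourhood $V \subseteq U$ such that every finite set $E \subseteq V$ that is $\Lambda$-stable in $U$ is contained in $\{1\}$.
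\end{lem}

\begin{proof}
Let $Z$ be the subgroup of those elements of $G$ that centralize a finite index subgroup of $\Lambda$. It is normalized by the commensurator of $\Lambda$. Hence $\overline Z$ is normal in $G$, and is discrete or cocompact.

Assume that $\overline Z$ is discrete. Let $S$ be a finite symmetric generating set of $\Lambda$, and choose $V$ with $V \cap Z = \{1\}$ and $sVs^{-1} \subseteq U$ for all $s \in S$. If $E$ is as in the statement, then $sEs^{-1} \subseteq E$ for all $s \in S$. So $\Lambda$ permutes the finite set $E$ by conjugation, and $E \subseteq V \cap Z = \{1\}$.

Assume that $\overline Z$ is cocompact. By Lemma~\ref{lem:graph}(ii), some finitely generated $Z_0 \leq Z$ has finitely many orbits on $X$. It centralizes a finite index subgroup $\Lambda'$ of $\Lambda$. The stabilizer $\Lambda'_x$ depends only on the $Z_0$-orbit of $x$, so these finite groups have bounded order. For a Haar measure $\mu$ we have
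\[ \sum_{x \in \Lambda' \backslash X} \frac{\mu(U)}{|\Lambda'_x|} = \covol(\Lambda') < \infty. \]
Hence $\Lambda'$ has finitely many orbits. So does $\Lambda$, and Lemma~\ref{lem:graph}(iii) applies.
\end{proof}

\section{Discrete subgroups of products with small elements}\label{sec:small}

From now on $G = G_1 \times \dots \times G_n$ is as in the introduction. A discrete subgroup of a non-discrete group is never dense, so we may assume that $n \geq 2$. Using Proposition~\ref{prop:QZ}, we choose compact open subgroups $U_i \leq G_i$ such that $G_i$ acts faithfully on a Cayley--Abels graph $X_i = G_i/U_i$ and
\[ U_i \cap \QZ(G_i) = \{1\}. \]

We single out the first factor and write $G = G_1 \times Q$. Let $W = U_2 \times \dots \times U_n$, and let $Y = Q/W$ be a Cayley--Abels graph of $Q$, with base vertex $o$ and degree $d$. The group $Q$ acts faithfully on $Y$, and $G$ acts through $Q$. For a discrete subgroup $\Gamma \leq G$ and an integer $b \geq 0$, we set
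\[ \Gamma(b) = p_1\big(\Gamma \cap (G_1 \times W^{[b]})\big). \]
Since $W^{[b]}$ is compact and normal in $W = W^{[0]}$, the group $\Gamma(b)$ is discrete in $G_1$ and normal in $\Gamma(0)$.

\subsection{A commutator argument}

\begin{lem}\label{lem:support}
Let $\Gamma \leq G$ be a discrete subgroup such that $p_1(\Gamma)$ is dense in $G_1$ and $\Gamma(0) \cap U_1 \neq \{1\}$. Then there is a largest integer $b$ for which the finite group $F = \Gamma(b) \cap U_1$ is non-trivial. For this $b$, there is a non-empty set $E \subseteq F \setminus \{1\}$ such that:
\begin{enumerate}[label=(\roman*)]
\item $E$ is $\Gamma(0)$-stable in $U_1$;
\item each element of $E$ has at most $d!$ conjugates in $F$.
\end{enumerate}
\end{lem}

\begin{proof}
The discrete group $\Gamma \cap G_1$ is normalized by $p_1(\Gamma)$, hence by $G_1$. It therefore lies in $\QZ(G_1)$, and $\Gamma \cap U_1 = \{1\}$. The finite groups $A_b = \Gamma \cap (U_1 \times W^{[b]})$ decrease to $\Gamma \cap U_1$, so they are eventually trivial. Since $\Gamma(b) \cap U_1 = p_1(A_b)$, the largest $b$ exists. We fix it, so that $F = p_1(A_b)$ and $p_1(A_{b+1}) = \{1\}$.

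Each vertex $y$ of the ball $B(o,b) \subseteq Y$ is fixed by $A_b$. This gives a homomorphism $\sigma_y$ from $A_b$ to the symmetric group on the $d$ neighbours of $y$. Define the \textbf{support} of $\gamma \in A_b$ by
\[ \supp(\gamma) = \{ y \in B(o,b) : \sigma_y(\gamma) \neq 1 \}. \]
Among the elements $\gamma \in A_b$ with $p_1(\gamma) \neq 1$, call \textbf{minimal} those whose support has the least cardinality. Let $E$ be the image under $p_1$ of the set of minimal elements.

(i) Let $\gamma$ be minimal, and let $\delta \in \Gamma \cap (G_1 \times W)$ satisfy $p_1(\delta\gamma\delta^{-1}) \in U_1$. As $\delta$ preserves $B(o,b)$, the element $\delta\gamma\delta^{-1}$ belongs to $A_b$ and its support is $\delta \cdot \supp(\gamma)$. So it is minimal as well.

(ii) Let $\gamma$ be minimal. Since $\gamma \notin A_{b+1}$, we may pick $y \in \supp(\gamma)$. For every $\alpha \in \ker \sigma_y$ we have
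\[ \supp([\alpha,\gamma]) \subseteq \supp(\gamma) \setminus \{y\}, \]
and so $p_1([\alpha,\gamma]) = 1$ by minimality. Thus $p_1(\gamma)$ commutes with $p_1(\ker \sigma_y)$, which has index at most $d!$ in $F$.
\end{proof}

\subsection{Passing to a Chabauty limit}

In a second countable locally compact group, every sequence of closed subgroups has a subsequence that converges to a closed subgroup in the \textbf{Chabauty topology} \cite{Chabauty}. Here $H_k \to H$ means that every element of $H$ is the limit of a sequence of elements $h_k \in H_k$, and that all accumulation points of all sequences $h_k \in H_k$ lie in $H$.

\begin{prop}\label{prop:key}
Let $(\Gamma_k)$ be a sequence of discrete subgroups of $G$ converging to $H$, such that $p_1(H)$ and all the $p_1(\Gamma_k)$ are dense in $G_1$. Assume that there are $\gamma_k \in \Gamma_k$ with $\gamma_k \to 1$ and $p_1(\gamma_k) \neq 1$. Then for every identity neighbourhood $V \subseteq U_1$, there exist $k$ and a non-empty finite set $E \subseteq V \setminus \{1\}$ that is $\Gamma_k(0)$-stable in $U_1$.
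\end{prop}

\begin{proof}
After discarding finitely many terms, we may apply Lemma~\ref{lem:support} to each $\Gamma_k$. We obtain integers $b_k$ and sets $E_k$, and $b_k \to \infty$ because $\gamma_k \to 1$. Passing to a subsequence, we may assume that $N_k = \Gamma_k(b_k)$ converges to a closed subgroup $N \leq G_1$. Let $M = H \cap G_1$. We claim that
\[ N \trianglelefteq M \trianglelefteq G_1. \]
Indeed, the closed subgroup $M$ is normalized by the dense subgroup $p_1(H)$, so it is normal in $G_1$. Each $x \in N$ is a limit of elements $x_k \in N_k$, and $(x_k,w_k) \in \Gamma_k$ for some $w_k \in W^{[b_k]}$. Since $w_k \to 1$, we get $x \in M$. Finally, for $m \in M$, the pair $(m,1)$ is a limit of elements $(m_k,q_k) \in \Gamma_k$. For large $k$ we have $q_k \in W$, so $m_k$ lies in $\Gamma_k(0)$ and normalizes $N_k$. Hence $mxm^{-1} = \lim m_k x_k m_k^{-1}$ belongs to $N$. This proves the claim. By Proposition~\ref{prop:QZ}, it follows that $\QZ(N) \cap U_1 = \{1\}$.

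Suppose that no $E_k$ is contained in $V$, and pick $a_k \in E_k \setminus V$. After a further extraction, $(a_k)$ converges to a non-trivial element $a \in N \cap U_1$. Since $U_1$ is open, every element of $N \cap U_1$ is a limit of elements of $N_k \cap U_1$. If $a$ had $d!+1$ distinct conjugates in $N \cap U_1$, then $a_k$ would have $d!+1$ distinct conjugates in $N_k \cap U_1$ for large $k$, contrary to Lemma~\ref{lem:support}(ii). So the centralizer of $a$ in $N \cap U_1$ is a closed subgroup of finite index, and is therefore open. Thus $a \in \QZ(N) \cap U_1$, a contradiction.
\end{proof}

\section{Covolume bounds and finiteness}\label{sec:proofs}

\subsection{Discrete overgroups of a lattice}

We recall that a cocompact lattice in a compactly generated group is finitely generated \cite[5.C.3]{CH}. We also recall that property (T) passes to quotients, and that lattices in groups with property (T) are finitely generated \cite[Theorems~1.3.1, 1.3.4 and~1.7.1]{BHV}.

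\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\mathcal L$ be the set of discrete subgroups of $G$ containing $\Gamma$. We first show that some compact open subgroup $O \leq G$ meets every member of $\mathcal L$ trivially.

If not, there are $\Gamma_k \in \mathcal L$ and non-trivial elements $\gamma_k \in \Gamma_k$ with $\gamma_k \to 1$. After extracting a subsequence and renumbering the factors, we may assume that $p_1(\gamma_k) \neq 1$ for all $k$ and that $(\Gamma_k)$ converges. The limit contains $\Gamma$, so Proposition~\ref{prop:key} applies. The group $\Lambda = \Gamma(0)$ is contained in every $\Gamma_k(0)$. Hence every identity neighbourhood of $G_1$ contains a non-empty finite set of non-trivial elements that is $\Lambda$-stable in $U_1$.

On the other hand, $\Gamma \cap (G_1 \times W)$ is a lattice in the open subgroup $G_1 \times W$, and $W$ is compact. So $\Lambda$ is a lattice in $G_1$, and it is cocompact if $\Gamma$ is. Under either hypothesis of the theorem, $\Lambda$ is thus finitely generated. Since $Q$ commensurates $W$, the dense subgroup $p_1(\Gamma)$ commensurates $\Lambda$. We have reached a contradiction with Lemma~\ref{lem:lattice}, and $O$ exists.

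Every $\Delta \in \mathcal L$ now has covolume at least $\mu(O)$, where $\mu$ is the Haar measure. Hence $[\Delta : \Gamma] \leq m$ for an integer $m$ independent of $\Delta$. The normal core $\Sigma$ of $\Gamma$ in $\Delta$ satisfies
\[ [\Gamma : \Sigma] \leq m! \qquad \text{and} \qquad \Sigma \leq \Delta \leq N_G(\Sigma). \]
As $\Gamma$ is finitely generated, there are finitely many possibilities for $\Sigma$. It remains to see that each group $N_G(\Sigma)/\Sigma$ is finite.

The closed subgroup $\overline{p_i(\Sigma)}$ has finite index in $G_i$, so it is open. Therefore $C_G(\Sigma)$ is contained in $\prod_i \QZ(G_i)$, which is discrete by Proposition~\ref{prop:QZ}. Moreover $C_G(\Sigma)$ is open in $N_G(\Sigma)$, because $\Sigma$ is discrete and finitely generated. So $N_G(\Sigma)$ is discrete, and it contains the lattice $\Sigma$ with finite index.
\end{proof}

\begin{rmq}
Cocompactness and property (T) were used only to ensure finite generation. The conclusion of Theorem~\ref{thm:A} thus holds for every lattice $\Gamma$ with dense projections such that $\Gamma$ and the $n$ groups $\Gamma \cap (G_i \times \prod_{j \neq i} U_j)$ are finitely generated.
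\end{rmq}

\subsection{Uniform discreteness}

For Theorem~\ref{thm:B} we must also check that the density of a projection survives in the limit (compare \cite[Proposition~5.1]{CL}).

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that the statement fails. As above, after renumbering the factors, we find a sequence $(\Gamma_k)$ in $\mathcal L_K$ converging to some $H$, and elements $\gamma_k \in \Gamma_k$ with $\gamma_k \to 1$ and $p_1(\gamma_k) \neq 1$.

For a compact open subgroup $V \leq G_1$, let $r(V)$ be the number of left cosets of $V \times W$ that meet $K$. Each $\Gamma_k$ has at most $r(V)$ orbits on $G_1/V \times Y$. Restricting to a fibre of either projection of this product, we see that:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma_k \cap (V \times Q)$ has at most $r(V)$ orbits on $Y$;
\item $\Gamma_k(0)$ has at most $r(U_1)$ orbits on $X_1$.
\end{enumerate}

Let $g \in G_1$. For each $k$, there is $\delta \in \Gamma_k$ with $p_1(\delta) \in Vg$. By (a) and Lemma~\ref{lem:graph}(i), we may multiply $\delta$ on the left by an element of $\Gamma_k \cap (V \times Q)$ so as to have $\delta o \in B(o,r(V))$. Hence every $\Gamma_k$ meets the compact set
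\[ Vg \times \{ q \in Q : qo \in B(o,r(V)) \}, \]
and so does $H$. Since $g$ and $V$ are arbitrary, $p_1(H)$ is dense in $G_1$.

We may therefore apply Proposition~\ref{prop:key} to the neighbourhood $U_1^{[2r(U_1)+1]}$. In view of (b), its conclusion contradicts Lemma~\ref{lem:graph}(iii).
\end{proof}

\subsection{Finiteness up to automorphisms in compactly presented groups}

We use one more standard fact. If a tdlc group is compactly presented, then each of its Cayley--Abels graphs becomes simply connected once discs are glued along all closed paths of length at most $c$, for some $c \geq 2$ \cite[\S 8.A]{CH}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $V_K$ be given by Theorem~\ref{thm:B}. Since $K$ is compact, we may shrink the $U_i$ so that $U = \prod_i U_i$ satisfies $gUg^{-1} \subseteq V_K$ for all $g \in K$. The Cartesian product $X$ of the graphs $X_i$ is a Cayley--Abels graph of $G$. Every $\Gamma \in \mathcal L_K$ acts freely on its vertices, with at most $|KU/U|$ orbits. We give the colour $i$ to the edges along which the $i$-th coordinate changes.

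Let $c$ be as above for the graph $X$. Form a $2$-complex $\widetilde X$ with the same vertices as $X$, one oriented $1$-cell for each ordered pair of adjacent vertices, and one $2$-cell for each closed path $(x_0, \dots, x_\ell = x_0)$ with $2 \leq \ell \leq c$. This complex is simply connected. Each cell has a distinguished vertex, so every $\Gamma \in \mathcal L_K$ permutes the cells freely, and $\widetilde X \to \Gamma \backslash \widetilde X$ is a universal covering with deck group $\Gamma$. The quotients $\Gamma \backslash \widetilde X$ have a bounded number of cells, and their $2$-cells are attached along paths of length at most $c$. They thus fall into finitely many classes under colour-preserving combinatorial isomorphism.

Suppose that $\Gamma, \Gamma' \in \mathcal L_K$ give the same class. Lifting an isomorphism to the universal covers, we obtain a colour-preserving automorphism $\varphi$ of $X$ with $\varphi \Gamma \varphi^{-1} = \Gamma'$. The fibres of $X \to X_i$ are the connected components that remain when the edges of colour $i$ are deleted. So $\varphi$ permutes them, and $\varphi = (\varphi_1, \dots, \varphi_n)$ with $\varphi_i \in \Aut(X_i)$.

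The action of $G_i$ on $X_i$ is faithful, continuous and proper, so it identifies $G_i$ with a closed subgroup of $\Aut(X_i)$. Since $\varphi_i$ conjugates $p_i(\Gamma)$ to $p_i(\Gamma')$, it normalizes their common closure $G_i$. Conjugation by $\varphi$ is therefore an automorphism of the topological group $G$, and it maps $\Gamma$ to $\Gamma'$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BDL}
U.~Bader, B.~Duchesne, and J.~L\'ecureux.
\newblock Amenable invariant random subgroups.
\newblock {\em Israel J. Math.}, 213(1):399--422, 2016.

\bibitem{BEW}
Y.~Barnea, M.~Ershov, and T.~Weigel.
\newblock Abstract commensurators of profinite groups.
\newblock {\em Trans. Amer. Math. Soc.}, 363(10):5381--5417, 2011.

\bibitem{BK}
H.~Bass and R.~Kulkarni.
\newblock Uniform tree lattices.
\newblock {\em J. Amer. Math. Soc.}, 3(4):843--902, 1990.

\bibitem{BHV}
B.~Bekka, P.~de~la Harpe, and A.~Valette.
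\newblock {\em Kazhdan's property (T)}.
\newblock Cambridge University Press, 2008.

\bibitem{BM}
M.~Burger and S.~Mozes.
\newblock Groups acting on trees: from local to global structure.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 92:113--150, 2000.

\bibitem{BMWang}
M.~Burger and S.~Mozes.
\newblock Lattices in products of trees and a theorem of H.~C.~Wang.
\newblock {\em Bull. Lond. Math. Soc.}, 46(6):1126--1132, 2014.

\bibitem{CL}
P.-E. Caprace and A.~Le~Boudec.
\newblock Bounding the covolume of lattices in products.
\newblock {\em Compos. Math.}, 155(12):2296--2333, 2019. arXiv:1805.04469.

\bibitem{CM}
P.-E. Caprace and N.~Monod.
\newblock Decomposing locally compact groups into simple pieces.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 150(1):97--128, 2011.

\bibitem{CRWes}
P.-E. Caprace, C.~D. Reid, and P.~Wesolek.
\newblock Approximating simple locally compact groups by their dense locally compact subgroups.
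\newblock {\em Int. Math. Res. Not.}, 2021(7):5037--5110.

\bibitem{CRW}
P.-E. Caprace, C.~D. Reid, and G.~A. Willis.
\newblock Locally normal subgroups of totally disconnected groups. Part II: compactly generated simple groups.
\newblock {\em Forum Math. Sigma}, 5:e12, 2017.

\bibitem{CV}
P.-E. Caprace and J.~Vast.
\newblock Ascending chains of irreducible lattices, bi-reversible automata and affine arithmetic groups.
\newblock Preprint, arXiv:2607.14856, 2026.

\bibitem{Chabauty}
C.~Chabauty.
\newblock Limite d'ensembles et g\'eom\'etrie des nombres.
\newblock {\em Bull. Soc. Math. France}, 78:143--151, 1950.

\bibitem{CH}
Y.~Cornulier and P.~de~la Harpe.
\newblock {\em Metric geometry of locally compact groups}.
\newblock EMS Tracts in Mathematics 25, European Mathematical Society, 2016.

\bibitem{Fell}
J.~M.~G. Fell.
\newblock Weak containment and induced representations of groups. II.
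\newblock {\em Trans. Amer. Math. Soc.}, 110:424--447, 1964.

\bibitem{GL}
T.~Gelander and A.~Levit.
\newblock Local rigidity of uniform lattices.
\newblock {\em Comment. Math. Helv.}, 93(4):781--827, 2018.

\bibitem{KM}
D.~A. Kazhdan and G.~A. Margulis.
\newblock A proof of Selberg's hypothesis.
\newblock {\em Mat. Sb. (N.S.)}, 75(117):163--168, 1968.

\bibitem{Raghu}
M.~S. Raghunathan.
\newblock {\em Discrete subgroups of Lie groups}.
\newblock Springer-Verlag, 1972.

\bibitem{Wang}
H.~C. Wang.
\newblock On a maximality property of discrete subgroups with fundamental domain of finite measure.
\newblock {\em Amer. J. Math.}, 89:124--132, 1967.

\end{thebibliography}
}

\end{document}
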